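\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\eqdef}{\triangleq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}{Construction}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Short Proofs of the Sharp Bounds for Single-Error Detection and Correction in Analog Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Jian, Wang, and Wei recently answered Roth's questions on analog codes by showing that a real linear $[n,k]$ code $\cC$ has $\Gamma_1(\cC)\ge 2\lceil n/(n-k)\rceil$ and, when $k=n-2$,
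\[
\Gamma_2(\cC)\ge \frac{1}{\sin^2(\pi/2n)}.
\]
We give a new and simpler proof of the second bound. It uses $n$ explicit codewords, the linear relation among three consecutive columns of a parity-check matrix, and the inequality $x^2+y^2\ge 2xy$. Its equality case shows that Roth's code is the only optimal one, up to permutations and sign changes of the coordinates. We also shorten the proof of the first bound to one paragraph, and we prove directly that redundancy $r\ge2$ suffices for $\Gamma_2(\cC)\le 2n^{1+\frac1{r-1}}$.
\end{abstract}

\section{Introduction}

Analog hardware can evaluate a real vector--matrix product quickly, but not exactly. Each output entry carries a small error, and a faulty device can make a few entries badly wrong. Roth~\cite{Roth} proposed adding redundancy so that the exact output lies in a linear code $\cC\subseteq\R^n$. The decoder must tolerate errors of magnitude up to $\delta$ and deal with the few whose magnitude exceeds $\Delta$. The least feasible ratio $\Delta/\delta$ is denoted by $\Gamma_1(\cC)$ when one large error is to be detected, and by $\Gamma_2(\cC)$ when it is to be corrected.

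Roth constructed codes attaining the right-hand sides of
\begin{align}
\Gamma_1(\cC)&\ge 2\left\lceil\frac{n}{n-k}\right\rceil
&&\text{for $[n,k]$ codes, $0<k<n$,}\label{eq:det}\\
\Gamma_2(\cC)&\ge \frac{1}{\sin^2(\pi/2n)}
&&\text{for $[n,n-2]$ codes, $n\ge3$,}\label{eq:cor}
\end{align}
and asked whether these inequalities always hold~\cite[Problems~1--4]{Roth}. Jiang et al.~\cite{JiangDet} obtained~\eqref{eq:det} when $n-k$ divides $k$. Li, Jian, Wang, and Wei~\cite{LJWW} then proved both in full.

Our main contribution is a simpler proof of~\eqref{eq:cor}, the harder of the two. The proof in~\cite{LJWW} bounds a product of $n$ ratios of sines for every cyclic distance between columns. Those bounds are coupled by a nonlinear recurrence, and are added up at the end. We replace all of them by one estimate for a weighted mean of the heights of $n$ codewords. It comes from summing a single linear identity in two ways. Table~\ref{tab:compare} compares the two arguments. Ours treats all $n\ge3$ together, and it also identifies the optimal codes.

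\begin{table}[ht]
\caption{Ingredients of the Two Proofs of~\eqref{eq:cor}}
\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{0.14\linewidth}p{0.44\linewidth}p{0.32\linewidth}}
\hline\hline
Step & Proof in~\cite{LJWW} & This paper\\
\hline
Reduction & Zonotope characterization and separation theorem & Explicit codewords\\
Averaging & AM--GM on $2n$ terms for each cyclic distance & One weighted mean\\
Main estimate & Quadratic sine identity, superadditivity of geometric means, comparison for a nonlinear recurrence & Linear three-term identity and $x^2+y^2\ge2xy$\\
Final constant & Lagrange's sine sum & Recurrence for $\sin(p\pi/n)$\\
\hline\hline
\end{tabular}
\end{table}

We also give brief proofs of~\eqref{eq:det} and of the upper bound $O(n^{1+\frac1{r-1}})$ for redundancy $r$ from~\cite{LJWW}. These two proofs keep the ideas of that paper and remove steps from them. None of our proofs relies on a cited result.

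Several earlier works are related. Formulas for the heights of a code are developed in~\cite{Height,JiangExp}, and Lemma~\ref{lem:word} below is the easy direction of such a formula. The paper~\cite{JiangExp} shows that the exponent $1+\frac1{r-1}$ is optimal, but its method does not give the constant in~\eqref{eq:cor}. We know of no proof of~\eqref{eq:cor} other than that of~\cite{LJWW}. The sine-product inequality used there appears, in terms of $2\times2$ minors, in earlier work of Ogranovich~\cite{Ogr}. Our argument is closer to the discrete Wirtinger inequalities of Fan, Taussky, and Todd~\cite{FTT} and Izmestiev~\cite{Izm}. Remark~\ref{rem:credit} gives the precise connection.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:det} treats detection. Section~\ref{sec:cor} deduces~\eqref{eq:cor} from an inequality for plane vectors, which Section~\ref{sec:ineq} proves. Section~\ref{sec:upper} deals with higher redundancy.

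\section{Preliminaries}\label{sec:pre}

Write $[n]\eqdef\{0,1,\ldots,n-1\}$. For a nonzero $\bc\in\R^n$, let $|\bc|_{(0)}\ge\cdots\ge|\bc|_{(n-1)}$ be the magnitudes of its entries. For a linear code $\cC\ne\{\bm0\}$ and $m\in[n]$, put
\[
h_m(\cC)\eqdef\sup_{\bc\in\cC\setminus\{\bm0\}}\frac{|\bc|_{(0)}}{|\bc|_{(m)}},
\qquad
\Gamma_m(\cC)\eqdef 2h_m(\cC)+2,
\]
where a zero denominator gives the value $\infty$. Roth~\cite{Roth} showed that $\Gamma_1(\cC)$ and $\Gamma_2(\cC)$, so defined, are the decoding thresholds described in the introduction. The least value of $\Gamma_m$ over real $[n,k]$ codes is written $\Gamma_m(n,k)$. Roth's code attaining equality in~\eqref{eq:cor} is
\[
\cC(n)\eqdef\Bigl\{\bc\in\R^n:\sum_{j\in[n]}c_j\omega^j=0\Bigr\},
\qquad \omega\eqdef e^{\pi\sqrt{-1}/n}.
\]

Both lower bounds use the following consequence of the definition. If a nonzero codeword $\bc$ has at most $m$ entries of magnitude greater than $1$, then $|\bc|_{(m)}\le1$, and so
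\begin{equation}\label{eq:test}
\Gamma_m(\cC)\ge 2|c_i|+2\qquad\text{for every }i\in[n].
\end{equation}

\subsection{Parity-check matrices with two rows}\label{sec:two}

Let $n\ge3$, and let $\bh_0,\ldots,\bh_{n-1}\in\R^2$ be the columns of a parity-check matrix of an $[n,n-2]$ code $\cC$. If two of them are linearly dependent, then some nonzero codeword has weight at most two, and $\Gamma_2(\cC)=\infty$. Assume that this does not happen.

Permuting or negating coordinates preserves $\Gamma_2$, so we may arrange that the arguments of $\bh_0,\ldots,\bh_{n-1}$ increase within $[0,\pi)$. Extend the sequence to all $j\in\Z$ by $\bh_{j+n}=-\bh_j$. Then
\begin{equation}\label{eq:order}
\det(\bh_i,\bh_j)>0\qquad\text{whenever } i<j<i+n.
\end{equation}
Define
\[
a_{i,j}\eqdef|\det(\bh_i,\bh_j)|,\qquad
a_j\eqdef a_{j,j+1},\qquad
s_j\eqdef\sum_{i\in[n]}a_{i,j}.
\]
These numbers have period $n$ in each index. They are positive, except that $a_{i,j}=0$ when $i\equiv j\pmod n$.

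\section{Sharp lower bound for single-error detection}\label{sec:det}

The next lemma is the key lemma of~\cite[Section~III]{LJWW}.

\begin{lemma}\label{lem:greedy}
Let $t,r$ be positive integers and let $\bv_0,\ldots,\bv_{n-1}\in\R^r$ with $n>tr$. Then $t\bv_i=\sum_{j\ne i}\lambda_j\bv_j$ for some index $i$ and some $\lambda_j\in[-1,1]$.
\end{lemma}

\begin{IEEEproof}
Among the subfamilies that are bases of the span of the family, choose one of largest volume (the empty one if the span is zero). By Cramer's rule, every member of the family is a combination of this basis with coefficients in $[-1,1]$. Remove the basis and repeat with the remaining family, for $t$ rounds in all. At most $tr<n$ vectors are removed, so some $\bv_i$ survives. It has $t$ representations with coefficients in $[-1,1]$, on disjoint index sets that avoid $i$. Add them.
\end{IEEEproof}

\begin{theorem}\label{thm:det}
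For $0<k<n$, every real linear $[n,k]$ code $\cC$ has $\Gamma_1(\cC)\ge2\lceil n/(n-k)\rceil$.
\end{theorem}

\begin{IEEEproof}
Put $r=n-k$ and $t=\lceil n/r\rceil-1$, so that $t\ge1$ and $n>tr$. Applied to the columns of a parity-check matrix, Lemma~\ref{lem:greedy} gives a codeword with one entry $t$ and all others in $[-1,1]$. By~\eqref{eq:test}, $\Gamma_1(\cC)\ge2t+2$.
\end{IEEEproof}

\begin{remark}
The use of a largest-volume basis here is due to~\cite{LJWW}. Taking it inside the current span makes their double induction and case analysis unnecessary.
\end{remark}

\section{Lower bound on $\Gamma_2(n,n-2)$}\label{sec:cor}

We keep the notation of Section~\ref{sec:two}. Each pair of consecutive columns yields a codeword.

\begin{lemma}\label{lem:word}
For every $j\in[n]$, we have $\Gamma_2(\cC)\ge 2s_j/a_j$.
\end{lemma}

\begin{IEEEproof}
Let $j'=(j+1)\bmod n$. For $i\in[n]\setminus\{j,j'\}$, let $c_i\in\{\pm1\}$ be the sign of $\det(\bh_j,\bh_i)$. Since $\bh_j,\bh_{j'}$ is a basis of $\R^2$, we can choose $c_j,c_{j'}$ so that $\sum_{i\in[n]}c_i\bh_i=\bm0$. Applying $\det(\bh_j,\cdot)$ to this equation gives $|c_{j'}|a_j=s_j-a_j$. Now use~\eqref{eq:test} with $m=2$.
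\end{IEEEproof}

We shall average these $n$ bounds with weights $s_{j+1}$. The following inequality, proved in the next section, estimates the result.

\begin{theorem}[Weighted Cyclic Inequality]\label{thm:ineq}
In the notation of Section~\ref{sec:two},
\begin{equation}\label{eq:ineq}
\Bigl(1-\cos\frac\pi n\Bigr)\sum_{j\in[n]}\frac{s_js_{j+1}}{a_j}\ \ge\ \sum_{j\in[n]}s_j .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
For $n\ge3$, every real linear $[n,n-2]$ code $\cC$ has
\[
\Gamma_2(\cC)\ge\frac1{\sin^2(\pi/2n)}.
\]
\end{theorem}

\begin{IEEEproof}
We may assume $\Gamma_2(\cC)<\infty$, so that Section~\ref{sec:two} applies. By Lemma~\ref{lem:word} and Theorem~\ref{thm:ineq},
\begin{equation}\label{eq:chain}
\Gamma_2(\cC)\ \ge\
\frac{\sum_{j\in[n]}s_{j+1}\cdot 2s_j/a_j}{\sum_{j\in[n]}s_{j+1}}
\ \ge\ \frac{2}{1-\cos(\pi/n)}
\ =\ \frac1{\sin^2(\pi/2n)}.
\end{equation}
\end{IEEEproof}

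\section{Proof of the Weighted Cyclic Inequality}\label{sec:ineq}

We need one identity.

\begin{lemma}\label{lem:three}
There are real numbers $\kappa_j$, of period $n$ in $j$, such that
\begin{equation}\label{eq:three}
\kappa_j\,a_{i,j}=\frac{a_{i,j-1}}{a_{j-1}}+\frac{a_{i,j+1}}{a_j}
\qquad\text{whenever } i\not\equiv j\pmod n.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The vector $\bh_{j-1}/a_{j-1}+\bh_{j+1}/a_j$ is mapped by $\det(\bh_j,\cdot)$ to $-1+1=0$. It therefore equals $\kappa_j\bh_j$ for some $\kappa_j$, and $\kappa_{j+n}=\kappa_j$. By periodicity we may take $i<j<i+n$. Apply $\det(\bh_i,\cdot)$ to this vector equation. The three determinants that occur are nonnegative by~\eqref{eq:order}, which gives~\eqref{eq:three}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ineq}]
Put
\[
E\eqdef\sum_{j\in[n]}\frac{s_js_{j+1}}{a_j},\qquad
K\eqdef\sum_{j\in[n]}\kappa_js_j^2 .
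\]

\emph{Summing~\eqref{eq:three} over $i$.} In the excluded case $i\equiv j$, the left side of~\eqref{eq:three} is $0$ and the right side is $2$. Summing over $i\in[n]$ thus gives
\[
\kappa_js_j+2=\frac{s_{j-1}}{a_{j-1}}+\frac{s_{j+1}}{a_j}.
\]
Multiply by $s_j$ and sum over $j\in[n]$ to obtain
\begin{equation}\label{eq:first}
K+2\sum_{j\in[n]}s_j=2E .
\end{equation}

\emph{Summing~\eqref{eq:three} over $j$.} Let $u_p\eqdef\sin(p\pi/n)$. Fix $i$, and put $y_j\eqdef u_{j-i}s_j$. Multiply~\eqref{eq:three} by $y_j^2/a_{i,j}$ and sum over $i<j<i+n$. On the right, the terms containing $a_{i,i}$ and $a_{i,i+n}$ vanish, and the others pair up:
\begin{equation}\label{eq:amgm}
\sum_{j=i+1}^{i+n-1}\kappa_jy_j^2
=\sum_{j=i+1}^{i+n-2}\frac1{a_j}
\left(\frac{a_{i,j+1}}{a_{i,j}}\,y_j^2+\frac{a_{i,j}}{a_{i,j+1}}\,y_{j+1}^2\right)
\ \ge\ 2\sum_{j=i+1}^{i+n-2}\frac{y_jy_{j+1}}{a_j}.
\end{equation}
Write $j=i+p$ and add these inequalities for $i\in[n]$. By periodicity, and because $u_0=u_n=0$,
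\[
K\sum_{p=1}^{n-1}u_p^2
\ \ge\ 2E\sum_{p=1}^{n-2}u_pu_{p+1}
=E\sum_{p=1}^{n-1}u_p(u_{p-1}+u_{p+1})
=2E\cos\frac\pi n\,\sum_{p=1}^{n-1}u_p^2 .
\]
Hence $K\ge2E\cos(\pi/n)$. Substituting this into~\eqref{eq:first} gives~\eqref{eq:ineq}.
\end{IEEEproof}

\begin{remark}\label{rem:credit}
Inequality~\eqref{eq:amgm} holds for arbitrary real $y_j$, and in that form it is known. After the columns are scaled to unit length, it is the case of total angle $\pi$ in Izmestiev's discrete Wirtinger inequality with zero boundary values~\cite{Izm}, which he proves by a deformation argument. Our one-line derivation is the standard ground-state device for tridiagonal matrices; see~\cite{FSW}. When all $a_j$ equal $1$ and the weights $s_j$ are replaced by $1$, the estimate $K\ge2E\cos(\pi/n)$ becomes Tabachnikov's inequality $\sum_j\kappa_j\ge2n\cos(\pi/n)$~\cite{Tab}. Our contribution is the choice of the weights $s_j$, for which~\eqref{eq:first} turns this estimate into a bound on $\Gamma_2$.
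\end{remark}

The proof of Theorem~\ref{thm:main} is now complete. Tracing its equality case gives an additional result.

\begin{proposition}
If $n\ge3$ and a real linear $[n,n-2]$ code $\cC$ has $\Gamma_2(\cC)=1/\sin^2(\pi/2n)$, then $\cC$ becomes $\cC(n)$ after permuting and negating coordinates.
\end{proposition}

\begin{IEEEproof}
Arrange the columns as in Section~\ref{sec:two}. Equality must hold throughout~\eqref{eq:chain}, and in~\eqref{eq:amgm} for each $i$. The latter means that $y_j/a_{i,j}$ is constant on $i<j<i+n$. So there are $t_i>0$ with $a_{i,j}=t_is_j|u_{j-i}|$ for all $i,j\in[n]$. Since $a_{i,j}=a_{j,i}$, the ratio $t\eqdef t_i/s_i$ does not depend on $i$, and $a_{i,j}=t\,s_is_j|u_{j-i}|$.

Equality in the first step of~\eqref{eq:chain} forces $s_j/a_j=1/(t\,u_1s_{j+1})$ to be constant, so all $s_j$ are equal. By~\eqref{eq:order}, $\det(\bh_i,\bh_j)$ is then a fixed positive multiple of $\sin((j-i)\pi/n)$. By Cramer's rule, $\bh_j$ has the same coordinates in the basis $\bh_0,\bh_1$ as $\omega^j$ has in the real basis $1,\omega$ of $\mathbb{C}$. Hence $\cC=\cC(n)$.
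\end{IEEEproof}

\section{Upper bounds for higher redundancy}\label{sec:upper}

As in~\cite[Construction~1]{LJWW}, we build the columns from lattice points. Leaving them unnormalized lets us read the bound from a single parity check, with no appeal to coherence.

\begin{construction}\label{con:grid}
For $n>r\ge2$, let $L\eqdef\lceil n^{1/(r-1)}\rceil$ and pick distinct points $\bmm_0,\ldots,\bmm_{n-1}\in[L]^{r-1}$. Take $\cC$ to be the kernel of the $r\times n$ matrix with columns $(1,\bmm_j)$.
\end{construction}

\begin{theorem}
The code of Construction~\ref{con:grid} has dimension at least $n-r$, and
\[
\Gamma_2(\cC)\le2(n-2)(L-1)+2\le2n^{1+\frac1{r-1}}.
\]
\end{theorem}

\begin{IEEEproof}
The matrix has $r$ rows, which gives the dimension bound. Let $\bc$ be a nonzero codeword, and choose distinct $i,j$ with $|c_i|=|\bc|_{(0)}$ and $|c_j|=|\bc|_{(1)}$. Pick a coordinate $\ell$ in which $\bmm_i$ and $\bmm_j$ differ. Combining the corresponding row with the all-ones row gives
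\[
\sum_{q\in[n]}(m_{q,\ell}-m_{j,\ell})\,c_q=0 .
\]
Here $c_j$ has coefficient $0$, and $c_i$ has a nonzero integer coefficient. The other $n-2$ coefficients have magnitude at most $L-1$. Therefore $|\bc|_{(0)}\le(n-2)(L-1)\,|\bc|_{(2)}$, which is the first inequality. The second follows from $1\le L-1<n^{1/(r-1)}$.
\end{IEEEproof}

\end{document}
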